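\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Integrals of subordinators and ergodicity of SPDEs]{Integrals of subordinators and sharp ergodicity criteria for SPDEs with multiplicative noise}
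\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subordinator; invariant measure; mixing rate; coupling; strong Feller property.}
\subjclass[2020]{60H15; 60G51; 37A25.}

\begin{abstract}
We consider the semilinear SPDEs with multiplicative subordinate Brownian noise for which Deng, Schilling and Xu gave a sufficient condition for the existence of an invariant measure. For an arbitrary subordinator we obtain (1) a necessary and sufficient condition for existence, (2) uniqueness, if the noise reaches a finite number of modes on a fixed ball, and (3) a necessary and sufficient condition for mixing at a prescribed exponential or subexponential rate. Under a weak growth condition on the Bernstein function, which cannot be omitted, we also prove (4) the strong Feller property and mixing in total variation for non-degenerate noise of any finite order of smoothness.
\end{abstract}

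\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $(S_t)_{t\geq0}$ be a subordinator which is not identically zero. Its Bernstein function $\phi$, drift $b\geq 0$ and L\'evy measure $\nu$ are related by
\[
 \Ee\,\eup^{-rS_t}=\eup^{-t\phi(r)},\qquad \phi(r)=br+\int_{(0,\infty)}(1-\eup^{-rs})\,\nu(\dif s).
\]
For measurable $f\geq0$ one has, see \cite[Lemma 2.1]{DSX},
\begin{equation}\label{charf}
 \Ee\exp\left[-\int_0^\infty f(s)\,\dif S_s\right]=\exp\left[-\int_0^\infty\phi(f(s))\,\dif s\right].
\end{equation}
The integral that matters in this paper is $\int_t^\infty\eup^{-s}\,\dif S_s$. We measure its size by
\[
 R(t)=\int_t^\infty\phi(\eup^{-s})\,\dif s\qquad\text{or by}\qquad
 \Lambda(t)=\int(\log s-t)^+\,\nu(\dif s).
\]
Each of these functions is finite if, and only if,
\begin{equation}\label{LM}\tag{\textbf{LM}}
 \int_{(1,\infty)}\log s\,\nu(\dif s)<\infty .
\end{equation}

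Let $(H,|\cdot|)$ be a separable Hilbert space and $W$ a cylindrical Wiener process on $H$, independent of $S$. We will show that $R$ governs the long-time behaviour of
\begin{equation}\label{spde}
 \dif X_t=[-AX_t+F(X_t)]\,\dif t+Q(X_{t-})\,\dif W_{S_t},\qquad X_0=x\in H.
\end{equation}
The following assumptions, which are those of Deng, Schilling and Xu \cite{DSX}, are in force throughout.
\begin{itemize}
\item[(\textbf{A1})] $Q$ is a bounded Lipschitz map from $H$ to the space of Hilbert--Schmidt operators on $H$.
\item[(\textbf{A2})] $A$ is self-adjoint and $Ae_k=\gamma_ke_k$ for an orthonormal basis $(e_k)$, where $0<\gamma_1\leq\gamma_2\leq\dots\to\infty$.
\item[(\textbf{A3})] $F:H\to H$ is bounded and Lipschitz.
\end{itemize}
We fix a common bound $L\geq1$ for the suprema and Lipschitz constants of $F$ and $Q$. The mild solution of \eqref{spde} is a c\`adl\`ag Markov process; its transition function is denoted by $P_t$.

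By \cite[Theorem 6.1]{DSX} there is an invariant probability measure if
\begin{equation}\label{old}
 \liminf_{r\to0}\phi(2r)/\phi(r)>1 .
\end{equation}
As a step towards ergodicity, \cite[Theorem 7.3]{DSX} gives accessibility of $0$ if $\nu$ is infinite and
\begin{equation}\label{A4}\tag{\textbf{A4}}
 \sup_{x\in H}\|Q(x)^{-1}\eup^{-tA}\|\leq Ct^{-\delta}\quad\text{for some $\delta>0$ with}\quad\int_0^1\phi(s^{-2\delta})\,\dif s<\infty .
\end{equation}
Uniqueness and convergence are not treated there. Our results are as follows.
\begin{itemize}
\item[(1)] An invariant measure exists if, and only if, \eqref{LM} holds or $Q$ vanishes along a whole trajectory of the noiseless equation (Theorem~\ref{exist}).
\item[(2)] Under \eqref{LM} it is unique and attracts every initial point, provided that the closure of the range of $Q(x)$ contains a certain finite set of eigenvectors for $x$ in a certain ball (Theorem~\ref{main}). No smallness of $F$ or $Q$ and no quantitative lower bound on $Q$ are required, and $S$ may be a compound Poisson process.
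\item[(3)] In this situation \eqref{spde} mixes at a given exponential or subexponential rate if, and only if, $R$ decays at that rate, up to a linear change of time (Theorem~\ref{main}). In particular, \eqref{old} and \eqref{A4} imply exponential mixing.
\item[(4)] If $\phi(r)\geq(\log\log r)^{1+\epsilon}$ for large $r$, the bound in \eqref{A4} with an \emph{arbitrary} $\delta$ gives the strong Feller property, and (3) holds in total variation (Theorem~\ref{sf}). Without any growth condition this is false, even under \eqref{A4} and for infinite $\nu$ (Proposition~\ref{counter}).
\end{itemize}

The closest earlier results known to us concern additive noise. For $A$ and $F$ as above, Priola, Shirikyan, Xu and Zabczyk \cite{PSXZ} prove exponential mixing in total variation for sufficiently rough cylindrical stable noise; see \cite{Zh13} for the strong Feller property with subordinate noise. Sun, Xie and Xu \cite{SXX} obtain exponential mixing in the weak topology for finite-dimensional L\'evy noise which has a power moment and whose jump rate is large compared with $\Lip F$. Unique ergodicity for additive subordinate noise and unbounded nonlinearities, which we do not cover, is studied in \cite{PZZ,ZH}. For multiplicative jump noise, \cite{WYZZ} gives a general irreducibility criterion, with applications to uniqueness for weakly dissipative equations, and \cite{WXZ} gives gradient estimates in finite dimensions. Condition \eqref{LM} is classical for Ornstein--Uhlenbeck processes \cite{SY}, for which subgeometric rates were found in dimension one in \cite{FR,DFG,Ke}.

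Several of our tools come from the theory for Gaussian noise. These are the control of low modes by a Girsanov shift \cite{Ha,Od,BKS}, distances weighted by a Lyapunov function \cite{HMS}, concave modifications of a distance \cite{Eb}, and the asymptotic strong Feller inequality \cite{HM}. We iterate the latter on shrinking intervals in the manner of Lebeau and Robbiano \cite{LR}; other control-theoretic approaches to smoothing properties are in \cite{LX1,LX2}. Freezing the subordinator is taken from \cite{Zh13,DSX}. The difficulty specific to \eqref{spde} is that a jump used to bring two solutions together also separates them, since $Q$ differs at the two points. We deal with this by acting only on the last piece of the Brownian path from which the jump is made.

We close with some notation. Let $\Pi_\lambda$ be the orthogonal projection onto $H_\lambda=\operatorname{span}\{e_k:\gamma_k\leq\lambda\}$, and $x_k=\langle x,e_k\rangle$. For probability measures we set $\|\pi-\pi'\|_\TV=\sup_\Gamma|\pi(\Gamma)-\pi'(\Gamma)|$ and
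\[
 d(\pi,\pi')=\inf\{\Ee[1\wedge|X-Y|]:X\sim\pi,\ Y\sim\pi'\}.
\]
The distance $d$ metrizes weak convergence. If $\Ent$ is the relative entropy, then by Pinsker's inequality $d(\pi,\pi')\leq\|\pi-\pi'\|_\TV\leq(\Ent(\pi|\pi')/2)^{1/2}$. Invariant measures are always probability measures. The constants $c,C>0$ may change from line to line.

\section{Tail estimates for functionals of a subordinator}\label{tails}

A \emph{rate} is either the function $G(t)=\eup^{-t}$ or the tail $G(t)=\Pp(V>t)>0$ of a subexponential law on $[0,\infty)$. The latter means that $\Pp(V+V'>t)\sim2G(t)$ for an independent copy $V'$. Examples are all regularly or slowly varying tails and $\exp(-t^p)$, $0<p<1$. We write
\[
 f\prec G\quad\text{if there are $c,C>0$ with $f(t)\leq CG(ct)$ for all $t\geq0$.}
\]
Every rate satisfies $\eup^{-t}\prec G$. Our reference for subexponential laws is \cite{EKM}.

\begin{lemma}\label{RL}
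For $t\geq2$ one has $\frac12\Lambda(t)\leq R(t)\leq C\eup^{-t/2}+\Lambda(\frac t2-1)$. Hence $R\prec G$ if, and only if, $\Lambda\prec G$. Under \eqref{LM} this holds for at least one rate $G$.
\end{lemma}

\begin{proof}
By Tonelli's theorem, $R(t)=b\eup^{-t}+\int E(s\eup^{-t})\,\nu(\dif s)$ with $E(z)=\int_0^z(1-\eup^{-v})v^{-1}\dif v$. Use $\frac12\log^+z\leq E(z)\leq z\wedge(1+\log^+z)$ and, for the upper bound, split the integral at $s=\eup^{t/2}$. Under \eqref{LM} choose $t_j\geq2$ with $t_{j+1}\geq t_j^2$ and $R(t_j)\leq1/j$. The function equal to $1$ on $[0,t_1)$ and to $1/j$ on $[t_j,t_{j+1})$ is a slowly varying tail $G$ with $R\prec G$.
\end{proof}

For a path $\ell$ of $S$ put
\begin{equation}\label{K}
 K(\ell)=4\eup^{4L^2(1+b)}\prod_{0<t\leq1}(1+4L^2\Delta\ell_t)\geq4\vee L^2\ell_1 .
\end{equation}
This quantity will bound the separation of two solutions in unit time. We call a family of real random variables $\xi$ \emph{tame} if, with common constants,
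\begin{equation}\label{tame}
 \Pp(\xi>u)\leq C\left[\eup^{-cu}+\Pp(\log K(S)>cu)\right],\qquad u\geq0.
\end{equation}
Finite sums and positive multiples of tame families are tame.

\begin{lemma}\label{walk}
Let $G$ be a rate with $R\prec G$.
\begin{enumerate}
\item $\Ee(\log K(S)-u)^+\prec G$. In particular, the positive parts of a tame family are uniformly integrable.
\item Let $(\xi_n)$ be an adapted sequence which is bounded below by a constant. Suppose that the conditional laws of the $\xi_n$ given the past are tame, with non-random constants, and have mean at most $m$. Then $\Pp(\xi_1+\dots+\xi_n>m'n)\prec G$ for each $m'>m$. The constants depend on $(\xi_n)$ only through those in the hypotheses.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a classical estimate from ruin theory. Let $J$ be a compound Poisson subordinator with L\'evy measure $\eta$ and put $\bar\eta(u)=\int(v-u)^+\eta(\dif v)$. If $\bar\eta\prec G$ and $a>\bar\eta(0)$, then
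\begin{equation}\label{ruin}
 \Pp\Big(\sup_{t\geq0}(J_t-at)>u\Big)\prec G .
\end{equation}
Indeed, by the Pollaczek--Khinchine formula the supremum is a geometric sum of independent variables with tail $\bar\eta(u)/\bar\eta(0)\leq G_1(u):=1\wedge CG(cu)$. If $G$ is exponential, this sum has an exponential moment. Otherwise $G_1$ is a subexponential tail, and by Kesten's bound the tail of its $n$-fold convolution is at most $C_\epsilon(1+\epsilon)^nG_1$ for any $\epsilon>0$. Summing over $n$ gives \eqref{ruin}. For these facts see \cite[Sections 1.2, 1.3 and A3]{EKM}.

i) With $J_t=\sum_{s\leq t}\log^+\Delta S_s$ we have
\[
 \log K(S)\leq C+4L^2\sum_{s\leq1}(1\wedge\Delta S_s)+J_1,
\]
and the middle term has all exponential moments. For this $J$ we have $\bar\eta=\Lambda$; fix $a>\Lambda(0)$. The supremum in \eqref{ruin} exceeds $u$ as soon as one of the independent events $\{J_n-J_{n-1}>u+an\}$ occurs. Therefore
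\[
 1-\exp\Big[-\sum_{n\geq1}\Pp(J_1>u+an)\Big]\prec G .
\]
The sum is bounded in $u\geq 0$ and is at least $a^{-1}\Ee(J_1-u-a)^+$. This proves i).

ii) Let $V\geq0$ have as its tail the minimum of $1$ and the right-hand side of \eqref{tame}. By i), $\Ee(V-u)^+\prec G$. Put $\epsilon=(m'-m)/2$ and take $M>0$ with $\Ee(V-M)^+\leq\epsilon/8$. Azuma's inequality gives $\Pp(\sum_{j\leq n}\xi_j\wedge M>(m+\epsilon)n)\leq\eup^{-cn}$. The sum $\sum_{j\leq n}(\xi_j-M)^+$ is stochastically dominated by a random walk $\Sigma_n$ with steps distributed as $(V-M)^+$. Let $N$ be an independent Poisson process of rate $1$. Since $\Pp(N_{2n}\geq n)\geq\frac12$,
\[
 \Pp(\Sigma_n>\epsilon n)\leq2\,\Pp\Big(\sup_{t\geq0}(\Sigma_{N_t}-\epsilon t/4)>\epsilon n/2\Big),
\]
and \eqref{ruin} applies.
\end{proof}

\section{The frozen equation and an associated control problem}\label{control}

Fix a path $\ell$ of $S$ and put $K=K(\ell)$ and $\theta(r)=\inf\{t:\ell_t\geq r\}$. Thus $\theta(r)\leq t$ if, and only if, $r\leq\ell_t$. Given $S=\ell$, the solution of \eqref{spde} solves
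\begin{equation}\label{frozen}
 X_t=\eup^{-tA}x+\int_0^t\eup^{-(t-u)A}F(X_u)\,\dif u+\int_0^{\ell_t}\eup^{-(t-\theta(r))A}Q(X_{\theta(r)-})\,\dif W_r,
\end{equation}
cf.\ \cite[Section 5]{DSX}. We write $X^x$ for this solution and $Z_t$ for the last integral. Since $\ell_{\theta(r)-}\leq r$, the integrand is predictable for the filtration $(\mathscr G_r)$ of $W$. The transition operators $P^\ell_{s,t}$ of \eqref{frozen} satisfy $P_t=\Ee P^S_{0,t}$. In the rest of this section, expectations refer to $W$ only.

Suppose that $Y$ solves \eqref{frozen} with initial point $y$ and with an additional term on the right whose norm is at most a random variable $V$. For $\rho=X^x-Y$ and $t\leq1$, It\^o's isometry gives
\[
 \Ee|\rho_t|^2\leq m(t):=4\left(|x-y|^2+\Ee V^2\right)+4L^2\int_{(0,t]}\Ee|\rho_{u-}|^2\,(\dif u+\dif\ell_u).
\]
By Fatou's lemma $\Ee|\rho_{u-}|^2\leq m(u-)$. Gronwall's lemma for Stieltjes integrals now yields
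\begin{equation}\label{gron}
 \Ee|\rho_t|^2\vee\Ee|\rho_{t-}|^2\leq m(1)\leq K\left(|x-y|^2+\Ee V^2\right),\qquad t\leq1 .
\end{equation}
Taking $V=0$ and integrating over $\ell$, we see by dominated convergence that $P_t$ is Feller.

A \emph{window} of $\ell$ is a triple $(s,\tau,a)$ with $s\geq0$, $\tau,a>0$, $s+\tau\leq1$ and
\[
 \ell_{s+\tau}-\ell_s\leq a\leq\ell_{s+\tau}-\ell_{s-}\qquad(\ell_{0-}:=0).
\]
The control will act on the interval $I=(r_0,r_0+a]$ of Brownian time, where $r_0=\ell_{s+\tau}-a\in[\ell_{s-},\ell_s]$. Note that $r_0$ may lie inside a jump of $\ell$. This is why windows with small $a$ exist even for step functions.

\begin{lemma}\label{window}
Let $T,h>0$ and $m\geq1$ satisfy $T+2h\leq1$, $\ell_T\geq h$ and $\ell_{T+2h}\leq m$. Then $\ell$ has a window with $\tau=h^2/m$, $h\tau\leq a\leq h$ and $s+\tau\leq T+2h$.
\end{lemma}

\begin{proof}
At most $1/\tau$ intervals $(j\tau,(j+1)\tau]$ are needed to cover $(0,T]$. So there is a first $s_0=j\tau<T$ with $\ell_{s_0+\tau}-\ell_{s_0}\geq h\tau$. Let $s=\inf\{t\geq s_0:\ell_{t+\tau}-\ell_t\leq h\}$. The $\lfloor m/h\rfloor+1$ consecutive intervals of length $\tau$ following $s_0$ lie in $[0,T+2h]$, so on one of them $\ell$ increases by at most $h$. Hence $s\leq s_0+h$. By right-continuity, $\ell_{s+\tau}-\ell_s\leq h$. Moreover $\ell_{s+\tau}-\ell_{s-}\geq h\tau$: this is clear if $s=s_0$, and otherwise it follows by letting $t\uparrow s$. Take $a=h\tau\vee(\ell_{s+\tau}-\ell_s)$.
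\end{proof}

Let $(s,\tau,a)$ be a window and $\lambda>0$. Let $B(z):H_\lambda\to H$ be linear maps which are measurable in $z\in H$ and satisfy $\|B\|_\infty:=\sup_z\|B(z)\|<\infty$. We assume that $z\mapsto Q(z)B(z)$ is Lipschitz and $\|Q(z)B(z)\|\leq1$, and we set
\[
 \mathcal E(z)=\|\Pi_\lambda-Q(z)B(z)\Pi_\lambda\| .
\]
For $x,y\in H$, the difference of the two solutions at Brownian time $r_0$ is the $\mathscr G_{r_0}$-measurable variable
\begin{align*}
 \zeta=\eup^{-sA}(x-y)&+\int_0^s\eup^{-(s-u)A}[F(X^x_u)-F(X^y_u)]\,\dif u\\
 &+\int_0^{r_0}\eup^{-(s-\theta(r))A}[Q(X^x_{\theta(r)-})-Q(X^y_{\theta(r)-})]\,\dif W_r .
\end{align*}
For $r\in I$ we have $s\leq\theta(r)\leq s+\tau$. Put
\[
 v_r=a^{-1}\I_I(r)\,\eup^{-(\theta(r)-s)A}\Pi_\lambda\zeta ,
\]
and let $Y$ solve \eqref{frozen} with initial point $y$ and with $\dif W_r$ replaced by $\dif W_r+B(Y_{\theta(r)-})v_r\,\dif r$. Then $Y=X^y$ on $[0,s)$. Given $\mathscr G_{r_0}$ the coefficients are Lipschitz, so $Y$ is well defined.

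\begin{proposition}\label{ctrl}
For $t\leq1$ one has $\Ee|X^x_t-Y_t|^2\leq2K^2|x-y|^2$, and the same for the left limits. For $s+\tau\leq t\leq1$,
\begin{align}
 \Ent\big(\mathrm{law}(Y_t)\,\big|\,P^\ell_{0,t}(y,\cdot)\big)&\leq\frac{K\|B\|_\infty^2}{2a}\,|x-y|^2,\label{cost}\\
 \Ee|X^x_t-Y_t|&\leq2LK^2\left(\eup^{-\lambda\tau}+\tau+\sqrt a+\bar{\mathcal E}\right)|x-y|,\label{gain}
\end{align}
where $\bar{\mathcal E}^2=a^{-1}\int_I\Ee\,\mathcal E(Y_{\theta(r)-})^2\,\dif r$.
\end{proposition}

\begin{proof}
The argument for \eqref{gron} with $V=0$ shows that $\Ee|\zeta|^2\leq m(s)\leq K|x-y|^2$. The control term in the equation for $Y$ has norm at most $|\zeta|$. So \eqref{gron} with $V=|\zeta|$ gives the first claim.

The shift of $W$ satisfies $\int|B(Y_{\theta(r)-})v_r|^2\dif r\leq\|B\|_\infty^2|\zeta|^2/a$. Thus Novikov's condition holds conditionally on $\mathscr G_{r_0}$. Under the Girsanov measure $\tilde\Pp$ the law of $Y_t$ is $P_{0,t}^\ell(y,\cdot)$, and $\Ent(\Pp|\tilde\Pp)=\frac12\Ee\int|B(Y_{\theta(r)-})v_r|^2\dif r$. This proves \eqref{cost}.

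Let $\sigma=s+\tau$. Since $\int_I\eup^{-(\sigma-\theta(r))A}v_r\,\dif r=\eup^{-\tau A}\Pi_\lambda\zeta$, we have
\begin{align*}
 X^x_\sigma-Y_\sigma={}&\eup^{-\tau A}(1-\Pi_\lambda)\zeta+\int_s^\sigma\eup^{-(\sigma-u)A}[F(X^x_u)-F(Y_u)]\,\dif u\\
 &+\int_I\eup^{-(\sigma-\theta(r))A}[Q(X^x_{\theta(r)-})-Q(Y_{\theta(r)-})]\,\dif W_r\\
 &+\int_I\eup^{-(\sigma-\theta(r))A}[1-(QB)(Y_{\theta(r)-})]v_r\,\dif r .
\end{align*}
The $L^1$-norms of the four terms are at most $|x-y|$ times $\sqrt K\eup^{-\lambda\tau}$, $\sqrt2LK\tau$, $\sqrt{2a}LK$ and $\sqrt K\bar{\mathcal E}$, respectively. After time $\sigma$ both processes solve the same equation. By \eqref{gron}, passing from $\sigma$ to $t$ costs a factor of at most $\sqrt K$, and \eqref{gain} follows.
\end{proof}

\section{Invariant measures}\label{inv}

\begin{theorem}\label{exist}
Equation \eqref{spde} has an invariant measure if, and only if, at least one of the following conditions holds:
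\begin{enumerate}
\item \eqref{LM};
\item there is a mild solution $(u_t)_{t\geq0}$ of $\dot u=-Au+F(u)$ with $Q(u_t)=0$ for all $t\geq0$.
\end{enumerate}
In particular, if $Q$ has no zeros, then \eqref{LM} is necessary and sufficient.
\end{theorem}

By the zero-one law \cite[Proposition 2.3]{DSX}, condition \eqref{LM} says that $\int_0^\infty\eup^{-s}\,\dif S_s<\infty$ a.s. The necessity rests on the next lemma, which will also give the lower bound for the mixing rate.

\begin{lemma}\label{lower}
Fix $k\in\nat$ and write $z_t=\langle X_t,e_k\rangle$.
\begin{enumerate}
\item There is $C_*>0$ such that $\Pp(\inf_{u\leq t}|z_u|\leq y)\leq\frac14$ whenever $y\geq1$, $t\geq0$ and $|x_k|\geq32y\eup^{2C_*t}$.
\item If $\mu$ is invariant and $\mu\{x:Q(x)^*e_k\neq0\}>0$, then $\mu\{|x_k|>y\}\geq c\Lambda(2\log y+C)$ for all $y\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $g(z)=(1+z^2)^{-1/4}$ and let $\xi$ be standard normal. We claim that
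\begin{equation}\label{gauss}
 \Ee g(z+v\xi)-g(z)\leq C(1\wedge v^2)g(z),\qquad z\in\real,\ v\geq0 .
\end{equation}
For $v\leq1$ use Taylor's formula and $|g''(z+w)|\leq Cg(z)(1+|w|)$. For $v>1$ we may assume that $|z|>1$. Outside $[-|z|/2,|z|/2]$ we have $g\leq2g(z)$. On this interval the density of $z+v\xi$ is at most $1/|z|$, whatever $v$ is, and the integral of $g$ is at most $C|z|^{1/2}$. This proves \eqref{gauss}.

Put $\sigma(x)=|Q(x)^*e_k|\leq L$. When $X_{t-}=x$, the semimartingale $z$ has drift $-\gamma_kx_k+\langle F(x),e_k\rangle$, diffusion coefficient $b\sigma(x)^2$ and symmetric jumps $\sigma(x)\sqrt s\,\xi$ at rate $\nu(\dif s)$. We have $(1+|z|)|g'(z)|+|g''(z)|\leq Cg(z)$. Together with It\^o's formula and \eqref{gauss}, this shows that $\eup^{-C_*t}g(z_t)$ is a supermartingale for some $C_*>0$. By the maximal inequality, the probability in i) is at most $\eup^{C_*t}g(x_k)/g(y)\leq\frac14$.

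ii) Choose $y_0\geq1$ such that $O=\{x:|x_k|<y_0,\ \sigma(x)\geq1/y_0\}$ has $\mu(O)>0$. It suffices to consider $y\geq y_0$. Let $X_0\sim\mu$ and $T>0$. We count the times $t\leq T$ for which
\[
 \Delta S_t>1,\qquad X_{t-}\in O,\qquad|z_u|>y\ \text{ for all }u\in[t,T].
\]
There is at most one such time, and if there is one, then $|z_T|>y$. Suppose that $X_{t-}\in O$ and $\sqrt{\Delta S_t}>33y_0y\eup^{2C_*(T-t)}$. With probability at least $\Pp(|\xi|\geq1)>\frac14$ this jump leads to $|z_t|\geq32y\eup^{2C_*(T-t)}$, and then i) applies. The strong Markov property, the compensation formula and stationarity give
\[
 \mu\{|x_k|>y\}\geq\frac{\mu(O)}8\int_0^T\nu\{s:\log s>2\log(33y_0y)+4C_*t\}\,\dif t .
\]
As $T\to\infty$, the integral tends to $\Lambda(2\log(33y_0y))/(4C_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $\lambda\geq0$ and $\gamma=\lambda\vee\gamma_1$; note that $\Pi_0=0$. We have
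\begin{equation}\label{detpart}
 |(1-\Pi_\lambda)(X_t-Z_t)|\leq\eup^{-\gamma t}|x|+L/\gamma .
\end{equation}
Apply Chebyshev's inequality conditionally on $S$, and then use $1\wedge v\leq2(1-\eup^{-v})$ and \eqref{charf}. For $z>0$ this gives
\begin{equation}\label{stochpart}
\begin{aligned}
 \Pp(|(1-\Pi_\lambda)Z_t|>z)&\leq\Ee\left[1\wedge\frac{L^2}{z^2}\int_0^t\eup^{-2\gamma(t-s)}\,\dif S_s\right]\\
 &\leq2\int_0^\infty\phi(L^2z^{-2}\eup^{-2\gamma s})\,\dif s=\frac1\gamma R\left(2\log\frac zL\right).
\end{aligned}
\end{equation}
Under \eqref{LM}, the family $(X_t)_{t\geq1}$ is therefore bounded in probability, and $(1-\Pi_\lambda)X_t\to0$ in probability as $\lambda\to\infty$, uniformly in $t\geq1$. So it is tight. Since $P_t$ is Feller, the Krylov--Bogoliubov theorem provides an invariant measure. In case ii) the function $u$ solves \eqref{spde}, and $\{u_t:t\geq1\}$ is relatively compact by \eqref{detpart}. The same theorem applies.

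Conversely, let $\mu$ be invariant and suppose that \eqref{LM} fails, so that $\Lambda\equiv\infty$. By Lemma~\ref{lower}, $\mu$ is carried by the closed set $\{Q=0\}$. Almost every path of the stationary solution then stays in this set, together with its left limits. Hence the stochastic integral vanishes, and almost every path is as in ii).
\end{proof}

Letting $t\to\infty$ in \eqref{detpart} and \eqref{stochpart}, we find that every invariant measure satisfies
\begin{equation}\label{mutail}
 \mu\{|x|>1+L/\gamma_1+z\}\leq\gamma_1^{-1}R(2\log(z/L)),\qquad z>0 .
\end{equation}

\section{Uniqueness and the rate of mixing}\label{mix}

Our non-degeneracy condition is
\begin{equation}\label{N}\tag{$\mathbf N_\lambda$}
 H_\lambda\subset\overline{\ran Q(x)}\quad\text{for all $x\in H$ with $|x|\leq\lambda$.}
\end{equation}
It allows noise of finite rank. If every $Q(x)$ has dense range, and in particular under \eqref{A4}, it holds for all $\lambda$. For an invariant measure $\mu$ we consider the mixing coefficient
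\[
 \beta(t)=\int_Hd(P_t(x,\cdot),\mu)\,\mu(\dif x).
\]

\begin{theorem}\label{main}
Assume \eqref{LM}. There is $\lambda_*<\infty$, depending only on $\gamma_1$, $L$ and $\phi$, with the following property. If \eqref{N} holds for $\lambda=\lambda_*$, then \eqref{spde} has exactly one invariant measure $\mu$, and $P_t(x,\cdot)\to\mu$ weakly for every $x\in H$. Moreover:
\begin{enumerate}
\item if $G$ is a rate with $R\prec G$, there are $c,C>0$ such that
\[
 d(P_t(x,\cdot),\mu)\leq CG(ct)\qquad\text{whenever }\log(1+|x|)\leq ct;
\]
\item there are $c,C>0$ such that $\beta(t)\geq c\Lambda(C(1+t))$ for all $t\geq0$;
\item for every rate $G$ one has $\beta\prec G$ if, and only if, $R\prec G$.
\end{enumerate}
\end{theorem}

\begin{example}
In the setting of the theorem, $\beta$ decays exponentially if, and only if, $\int_1^\infty s^\epsilon\nu(\dif s)<\infty$ for some $\epsilon>0$. This is the case under \eqref{old}, which implies $\phi(r)=O(r^\epsilon)$ at zero \cite[Lemma 5.7]{DSX}. If $\nu(s,\infty)\asymp(\log s)^{-1-p}$ as $s\to\infty$, with $p>0$, then \eqref{old} fails and $\beta(t)\asymp t^{-p}$. If $\nu(s,\infty)\asymp\exp(-(\log s)^p)$ with $0<p<1$, then $-\log\beta(t)\asymp t^p$.
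\end{example}

\begin{remark}
The number $\lambda_*$ has to depend on $L$. Indeed, let $Q=\Pi_\lambda$, $\gamma_k>\lambda$ and $F(x)=2\gamma_k\tanh(x_k)e_k$. The $k$-th coordinate then solves an ordinary differential equation with three equilibria, and there are several invariant measures.
\end{remark}

The proof uses a contraction step and a drift argument. The main point of the first is that its probability of success does not depend on the required contraction $\eta$.

\begin{lemma}\label{step}
There are $p\in(0,1)$ and $C_1$, depending only on $L$ and $\phi$, such that for all $\eta,\varrho>0$ there is $\lambda=\lambda(\eta,\varrho,L,\phi)$ with the following property. Under \eqref{N} there is $C_2$ such that for all $|x|,|y|\leq\varrho$ one can construct $X\sim P_1(x,\cdot)$ and $Y$ with
\begin{gather}
 \Ee\left[|X-Y|^2\mid S\right]\leq2K(S)^2|x-y|^2,\label{s1}\\
 \Ent(\mathrm{law}(Y)\,|\,P_1(y,\cdot))\leq C_2|x-y|^2,\label{s2}\\
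 \Pp(E)\geq p,\quad\text{where}\quad E=\{|X-Y|\leq\eta|x-y|,\ |X|\leq|x|+C_1\}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Choose $m\geq4$ such that $\Gamma=\{\ell:\ell_{1/2}\geq1/m,\ K(\ell)\leq m\}$ has probability $2p>0$ under the law of $S$. Let $h\leq1/m$ and $\lambda,\epsilon>0$. We take $X=X_1^x$, and for $\ell\notin\Gamma$ we take $Y=X_1^y$. For $\ell\in\Gamma$ we use the window of Lemma~\ref{window} with $T=\frac12$, and we let $Y=Y_1$ be given by Proposition~\ref{ctrl} with
\[
 B_\epsilon(z)=Q(z)^*(Q(z)Q(z)^*+\epsilon)^{-1}.
\]
Then \eqref{s1} holds. Since $\|B_\epsilon\|_\infty\leq\epsilon^{-1/2}$ and $a\geq h\tau$, \eqref{s2} follows from \eqref{cost} and the joint convexity of the entropy.

The error $\mathcal E_\epsilon(z)=\|\epsilon(Q(z)Q(z)^*+\epsilon)^{-1}\Pi_\lambda\|\leq1$ is continuous in $z$ and decreases as $\epsilon\downarrow0$. By \eqref{N} its limit is $0$ for $|z|\leq\lambda$. Let $\pi_{x,y,\epsilon}$ be the law of $Y_{\theta(r)-}$, where $\ell$ is drawn from the law of $S$ conditioned on $\Gamma$ and $r$ is uniform on $I$. We have $\Ee^W|X_t^x|^2\leq3(\varrho^2+L^2+L^2m)$ for $t\leq1$. So, by Proposition~\ref{ctrl}, the second moments of the $\pi_{x,y,\epsilon}$ are bounded by a constant $C_3=C_3(\varrho,L,m)$.

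For fixed $h$ and $\lambda$ these laws form a tight family. To see this, let $t=\theta(r)>0$ and $j_n=\int_{(0,t)}\eup^{-n(t-u)}\dif\ell_u$. The equation for $Y$ gives
\[
 \left(\Ee^W|(1-\Pi_n)Y_{t-}|^2\right)^{1/2}\leq\eup^{-nt}\varrho+\frac Ln+L\sqrt{j_n}+\frac{2\varrho\sqrt m}{h\tau}\,j_n .
\]
The right-hand side does not depend on $x,y,\epsilon$, is bounded, and tends to $0$ as $n\to\infty$ for every $(\ell,r)$. Tightness follows by dominated convergence. By Dini's theorem, $\mathcal E_\epsilon\to0$ uniformly on compact subsets of $\{|z|\leq\lambda\}$. Hence
\[
 \limsup_{\epsilon\to0}\sup_{|x|,|y|\leq\varrho}\int\mathcal E_\epsilon^2\,\dif\pi_{x,y,\epsilon}\leq C_3\lambda^{-2}.
\]
For small $\epsilon$ we thus obtain from \eqref{gain}
\[
 \Ee\left[|X-Y|\mid S\in\Gamma\right]\leq2Lm^2\left(\eup^{-\lambda h^2/m}+2\sqrt h+2\sqrt{C_3}/\lambda\right)|x-y| .
\]
Choose first $h$ and then $\lambda$ so that the right-hand side is at most $\eta|x-y|/4$, and finally choose $\epsilon$. We also have $\Pp(|Z_1|>2L\sqrt m\mid S\in\Gamma)\leq\frac14$. Markov's inequality now gives \eqref{s3} with $C_1=L+2L\sqrt m$.
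\end{proof}

From now on $w(x,y)=\log(1+|x|+|y|)$.

\begin{proposition}\label{couple}
Assume \eqref{LM}. There is $\lambda=\lambda(\gamma_1,L,\phi)$ such that under \eqref{N} there are $\kappa>0$ and a Markov chain $(X_n,Y_n)$ on $H\times H$ with the following properties. Both components have transition kernel $P_1$, and for every rate $G$ with $R\prec G$,
\[
 \Pp_{x,y}\left(|X_n-Y_n|>\eup^{-\kappa n}\right)\leq CG(cn)\qquad\text{whenever }w(x,y)\leq\kappa n .
\]
\end{proposition}

\begin{proof}
We describe one transition $(x,y)\mapsto(X',Y')$. All constructions can be carried out measurably in $(x,y)$. On the diagonal we take $X'=Y'$, so let $x\neq y$ and $w=w(x,y)$.

\emph{Step 1: the constants.} For any coupling $(X',Y')$ of $P_1(x,\cdot)$ and $P_1(y,\cdot)$ put
\[
 \Xi=(|X'|-\eup^{-\gamma_1}|x|)^++(|Y'|-\eup^{-\gamma_1}|y|)^+,\qquad\omega=\log\left(\eup^{-\gamma_1}+(1+\Xi)\eup^{-w}\right).
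\]
Then $w(X',Y')-w\leq\omega$ and $-\gamma_1\leq\omega\leq\log(2+\Xi)$. By \eqref{detpart} and $\Pp(|Z_1|>z)\leq\Ee[1\wedge K(S)z^{-2}]$, the variables $\log(2+\Xi)$ are tame, with constants depending only on $L$. For any pair satisfying \eqref{s1}, the variable $\chi=\log^+(|X-Y|/|x-y|)$ is tame as well, because
\[
 \Pp(\chi>u)\leq\Pp(\log K(S)>u/2)+2\eup^{-u}.
\]
By uniform integrability there are $C_0,w_0>0$, depending only on $\gamma_1,L,\phi$, such that
\[
 \Ee\chi\leq C_0,\qquad\Ee\omega^+\leq C_0,\qquad\text{and}\qquad\Ee\omega\leq-\gamma_1/2\ \text{ if }w\geq w_0 .
\]
Set
\[
 q=2C_0/\gamma_1,\qquad D=((1+q)C_0+2)/p,\qquad U(x,y)=\log|x-y|+qw(x,y).
\]
We apply Lemma~\ref{step} with $\varrho=\eup^{w_0}$ and $\eta=\eup^{-D}(3+2C_1)^{-q}$. This fixes $\lambda$. On $E$ we have $1+|X|+|Y|\leq(3+2C_1)\eup^w$, and so
\begin{equation}\label{onE}
 U(X,Y)\leq U(x,y)-D\qquad\text{on }E.
\end{equation}

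\emph{Step 2: the coupling.} If $w\geq w_0$, let $(X',Y')=(X,Y)=(X^x_1,X^y_1)$, driven by the same noise. This pair satisfies \eqref{s1} by \eqref{gron}.

If $w<w_0$, take $(X,Y)$ from Lemma~\ref{step} and put $X'=X$. Let $f$ be the density of the law of $Y$ with respect to $\pi=P_1(y,\cdot)$. With conditional probability $1\wedge1/f(Y)$ we accept $Y$ and put $Y'=Y$; call this event $\mathcal A$. Otherwise we draw $Y'$ from the normalization of $(1-f)^+\pi$. Then $Y'\sim\pi$, and by \eqref{s2} and Pinsker's inequality,
\begin{equation}\label{rej}
 \Pp(\mathcal A^c)\leq\sqrt{C_2}\,|x-y|\leq\sqrt{C_2}\,\eup^{U(x,y)} .
\end{equation}
Also $\Ee\log^+f(Y)\leq4C_2\varrho^2+1$. So there is $M\geq 1$, independent of $x,y$, with $\Pp(f(Y)>M)\leq p/2$. It follows that $\Pp(E\cap\mathcal A)\geq p_1:=p/(2M)$.

\emph{Step 3: the drift.} Let $N=2/p_1$, and choose $u_0\leq-1$ such that $\sqrt{C_2}(|u|+D)\eup^u\leq1$ for all $u\leq u_0$. The function
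\[
 \psi(u)=\begin{cases}u-u_0-1/N,&u\leq u_0,\\-N^{-1}\eup^{-N(u-u_0)},&u\geq u_0,\end{cases}
\]
is negative and concave, and $0<\psi'\leq1$. Write $U=U(x,y)$. In each of the following three cases we give a variable $\xi$ with $\psi(U(X',Y'))-\psi(U)\leq\xi$.

\emph{Case 1: $w\geq w_0$.} By concavity we can take $\xi=\psi'(U)(\chi+q\omega)$. The choice of $q$ gives $\Ee\xi\leq0$.

\emph{Case 2: $w<w_0$ and $U\leq u_0$.} We take
\[
 \xi=\chi+q\omega^+-D\I_E+(|U|+D)\I_{\mathcal A^c}.
\]
On $\mathcal A$ this is an upper bound by concavity, $\psi'(U)=1$ and \eqref{onE}. On $\mathcal A^c$ it is one because $\psi<0$ and $-\psi(U)\leq|U|$. By \eqref{rej}, $\Ee\xi\leq(1+q)C_0-Dp+1=-1$, and the last term of $\xi$ exceeds $u$ with probability at most $\sqrt{C_2}\eup^{D-u}$.

\emph{Case 3: $w<w_0$ and $U>u_0$.} By \eqref{onE}, $D\geq1$ and $\psi<0$, we can take
\[
 \xi=-\psi(U)+\psi(U-1)\I_{E\cap\mathcal A},
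\]
which is bounded uniformly in $x,y$. By concavity $\psi(U-1)\leq\psi(U)-\psi'(U)=(1+N)\psi(U)$. Since $p_1(1+N)\geq2$ and $U\leq u_1:=(1+q)w_0$, we get $\Ee\xi\leq\psi(U)\leq\psi(u_1)<0$.

Now let $\Psi=\psi(U)+\epsilon w$, where $\epsilon\in(0,1]$ satisfies $\epsilon C_0\leq\frac12(1\wedge|\psi(u_1)|)$. The increment of $\Psi$ in one transition is at most $\xi+\epsilon\omega$. These variables are tame and bounded below, uniformly in $(x,y)$. In all three cases their mean is at most $-3\kappa$ for a constant $\kappa>0$. On the diagonal, where $\Psi=-\infty$, we use the constant $-3\kappa$ instead.

\emph{Step 4: conclusion.} If $w(x,y)\leq\kappa n$, then $\Psi(x,y)\leq\kappa n$. By Lemma~\ref{walk}, outside an event of probability at most $CG(cn)$,
\[
 \psi(\log|X_n-Y_n|)\leq\Psi(X_n,Y_n)\leq\Psi(x,y)-2\kappa n\leq-\kappa n .
\]
For $\kappa n\geq1$ this forces $\log|X_n-Y_n|\leq u_0+1/N-\kappa n\leq-\kappa n$. Smaller $n$ are absorbed in $C$.
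\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\lambda_*\geq\gamma_1$ at least as large as in Proposition~\ref{couple}. By \eqref{mutail} we can also arrange that $\mu\{|x|\leq\lambda_*\}\geq\frac12$ for every invariant measure $\mu$. Such a measure exists by Theorem~\ref{exist}.

Let $R\prec G$. Proposition~\ref{couple} gives
\begin{equation}\label{twopoint}
 d(P_n(x,\cdot),P_n(y,\cdot))\leq CG(cn)\qquad\text{if }w(x,y)\leq\kappa n .
\end{equation}
We integrate over $y$ with respect to $\mu$ and use \eqref{mutail}. This yields $d(P_n(x,\cdot),\mu)\leq CG(cn)$ for $\log(1+|x|)\leq\kappa n/2$. For $t=n+s$ with $0\leq s<1$,
\[
 d(P_t(x,\cdot),\mu)\leq\int d(P_n(x',\cdot),\mu)\,P_s(x,\dif x').
\]
If $\log(1+|x|)\leq\kappa n/4$, then by \eqref{detpart} and \eqref{stochpart} the set $\{\log(1+|x'|)>\kappa n/2\}$ has $P_s(x,\cdot)$-measure at most $CG(cn)$. This proves i). By Lemma~\ref{RL} there is at least one admissible rate, so convergence and uniqueness follow.

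For $|x|\leq\lambda_*$ we have $e_1\in\overline{\ran Q(x)}$, and hence $Q(x)^*e_1\neq0$. Thus Lemma~\ref{lower} applies with $k=1$. Let $y=\lambda_*+1$. If $|x_1|\geq32y\eup^{2C_*t}$, then $P_t(x,\cdot)$ gives mass at most $\frac14$ to the ball of radius $y$, and so $d(P_t(x,\cdot),\mu)\geq\frac14$. Therefore
\[
 \beta(t)\geq\tfrac14\mu\{|x_1|\geq32y\eup^{2C_*t}\}\geq c\Lambda(C(1+t)),
\]
which is ii). Finally, iii) follows from i), \eqref{mutail}, ii) and Lemma~\ref{RL}.
\end{proof}

\section{The strong Feller property and mixing in total variation}\label{tv}

Let $Q(x)^{-1}v$ denote the preimage of $v$ of minimal norm, and put
\[
 \Theta(\lambda)=\sup_{x\in H}\|Q(x)^{-1}\Pi_\lambda\| .
\]
We set $\Theta(\lambda)=\infty$ unless $H_\lambda\subset\ran Q(x)$ for all $x$. So $\Theta(\lambda)<\infty$ implies \eqref{N}.

\begin{theorem}\label{sf}
Assume one of the following conditions:
\begin{itemize}
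\item[a)] $\Theta(\lambda)=O(\lambda^\delta)$ as $\lambda\to\infty$ for some $\delta>0$, and $\displaystyle\int_2^\infty\frac{\dif r}{r\phi(r)\log r}<\infty$;
\item[b)] $\displaystyle\int_1^\infty\frac{\log^+\Theta(\lambda)}{\lambda^2}\,\dif\lambda<\infty$, and $\phi(r)\geq(\log r)^\alpha$ for some $\alpha>1$ and all large $r$.
\end{itemize}
Then for every $t>0$ the map $x\mapsto P_t(x,\cdot)$ is uniformly continuous in total variation. In particular, $P_t$ is strong Feller. If \eqref{LM} holds as well, then all conclusions of Theorem~\ref{main} hold with $d$ replaced by the total variation distance.
\end{theorem}

\begin{remark}
i) The operator bound in \eqref{A4}, taken at $t=1/\lambda$, gives $\Theta(\lambda)\leq C\lambda^\delta$. For $\phi(r)=r^{\alpha/2}$ the integral condition in \eqref{A4} means $\delta<1/\alpha$, as in \cite{PSXZ}. Theorem~\ref{sf} puts no restriction on $\delta$. Part a) includes the gamma subordinator.

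ii) For stable subordinators and for Wiener noise, part b) allows $\Theta(\lambda)\leq\exp(C\lambda^p)$ with any $p<1$. The range $p<1$ is optimal. Indeed, take $\gamma_k=k$, $F=0$ and $Q=\eup^{-A}$, so that $\Theta(\lambda)\leq\eup^\lambda$. Then $Z_t\in\ran\eup^{-A/2}$ a.s. Hence $P_{1/4}(x,\cdot)\perp P_{1/4}(0,\cdot)$ for all $x\notin\ran\eup^{-A/4}$, and such $x$ accumulate at $0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{sf}]
Total variation distances do not increase under $P_s$, so we may assume $t\leq1$. It suffices to show that for almost every $\ell$,
\begin{equation}\label{Mt}
 M_t(\ell):=\sup_{x\neq y}\frac{\|P^\ell_{0,t}(x,\cdot)-P^\ell_{0,t}(y,\cdot)\|_\TV}{|x-y|}<\infty ,
\end{equation}
for then $\|P_t(x,\cdot)-P_t(y,\cdot)\|_\TV\leq\Ee[1\wedge M_t(S)|x-y|]$. By lower semicontinuity the supremum can be taken over a countable set, so $M_t$ is measurable.

Suppose that $0=T_0<T_1<\dots\leq t$, and that the shifted path $\ell_{T_{n-1}+\cdot}-\ell_{T_{n-1}}$ has a window $(s_n,\tau_n,a_n)$ with $s_n+\tau_n\leq T_n-T_{n-1}$. Let $\lambda_n>0$. We apply Proposition~\ref{ctrl} on $[T_{n-1},T_n]$ with $B(z)=Q(z)^{-1}\Pi_{\lambda_n}$. This map is measurable, being the limit of $B_\epsilon(z)\Pi_{\lambda_n}$, and it has $\mathcal E=0$. Only the jumps in $(T_{n-1},T_n]$ enter, so we may use $K=K(\ell)$ for all $n$. For bounded Lipschitz $f$ we obtain, with Pinsker's inequality,
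\[
 \Lip\big(P^\ell_{T_{n-1},T_n}f\big)\leq c_n\|f\|_\infty+\eta_n\Lip f,
\]
where
\[
 c_n=\Theta(\lambda_n)\sqrt{K/a_n},\qquad\eta_n=2LK^2\left(\eup^{-\lambda_n\tau_n}+\tau_n+\sqrt{a_n}\right).
\]
By \eqref{gron}, $\Lip(P^\ell_{T_n,t}f)\leq\sqrt K\Lip f$. Iteration gives
\[
 \Lip\big(P^\ell_{0,t}f\big)\leq\|f\|_\infty\sum_{j=1}^nc_j\prod_{i<j}\eta_i+\sqrt K\,\Lip f\prod_{i\leq n}\eta_i .
\]
Bounded Lipschitz functions determine the total variation distance. So \eqref{Mt} follows if
\begin{equation}\label{series}
 \eta_n\to0\qquad\text{and}\qquad\sum_{n\geq1}c_n\prod_{i<n}\eta_i<\infty .
\end{equation}

\emph{Case a).} Let $p=1+1/(6\delta+5)$ and $h_n=\exp(-p^{n+n_0})$, where $n_0\in\nat$. Define stopping times by
\[
 T_n=2h_n+\inf\{u\geq T_{n-1}:S_u-S_{T_{n-1}}\geq h_n\}.
\]
Since $\Pp(S_u<h)\leq\exp(1-u\phi(1/h))$, we have $\Ee(T_n-T_{n-1})\leq2h_n+\eup/\phi(1/h_n)$. The integral condition in a) is equivalent to $\sum_n1/\phi(\exp(p^n))<\infty$. Hence $\Ee\sup_nT_n\to0$ as $n_0\to\infty$, and for almost every $\ell$ there is an $n_0$ with $\sup_nT_n\leq t$.

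Fix such $\ell$ and $n_0$. Lemma~\ref{window} with $m=K$ provides windows with $\tau_n=h_n^2/K$ and $h_n^3/K\leq a_n\leq h_n$. Take $\lambda_n=Kh_n^{-3}$. With constants depending on $\ell$ and $n_0$,
\[
 \eta_n\leq Ch_n^{1/2},\qquad c_n\leq Ch_n^{-3\delta-3/2},\qquad\prod_{i<n}h_i=Ch_n^{1/(p-1)}=Ch_n^{6\delta+5}.
\]
The $n$-th term of the series in \eqref{series} is therefore at most $C^nh_n$, which is summable.

\emph{Case b).} The function $g=\log^+\Theta$ is finite and increasing, and it vanishes below $\gamma_1$. Put $\lambda_n=\frac12\sup\{\lambda\leq n^2:g(\lambda)\leq n\}>0$. Then $\Theta(\lambda_n)\leq\eup^n$, and $\lambda_n<\lambda$ implies $n<g(2\lambda)\vee\sqrt{2\lambda}$. Hence
\[
 \sum_n\frac1{\lambda_n}=\int_{\lambda_1}^\infty\#\{n:\lambda_n<\lambda\}\,\frac{\dif\lambda}{\lambda^2}<\infty .
\]
Fix $p\in(1,\alpha)$. We can then choose numbers $\tau_n\geq cn^{-p}$ with $\sum_n\tau_n=t$ and $\lambda_n\tau_n\to\infty$. Let $T_n=\tau_1+\dots+\tau_n$, $s_n=0$ and $a_n=\ell_{T_n}-\ell_{T_{n-1}}$. Almost surely $a_n>0$, because $\phi$ is unbounded, and $a_n\to0$. Thus $\eta_n\to0$. The probabilities $\Pp(a_n\leq\eup^{-n})\leq\exp(1-\tau_n\phi(\eup^n))$ are summable, so a.s.\ $c_n=O(\eup^{3n/2})$. Again \eqref{series} holds.

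Now assume \eqref{LM} and let $R\prec G$. Write $S^{(j)}=S_{j+\cdot}-S_j$, and choose $M$ with $\Pp(M_1(S)\leq M)\geq\frac12$. Let $\kappa$ be as in Proposition~\ref{couple}, and let $N=\lceil\epsilon n\rceil$, where $\epsilon\in(0,1)$ satisfies $\epsilon\,\Ee\log K(S)<\kappa/2$. By Lemma~\ref{walk}, outside an event of probability at most $2^{-N}+CG(cn)$,
\[
 \min_{0\leq j<N}M_1(S^{(j)})\leq M\qquad\text{and}\qquad\sum_{0\leq j<N}\log K(S^{(j)})\leq\kappa n .
\]
Use \eqref{gron} up to the first $j$ with $M_1(S^{(j)})\leq M$, and \eqref{Mt} on $[j,j+1]$. Since $N\leq n$, we get for all $x',y'\in H$
\[
 \|P_n(x',\cdot)-P_n(y',\cdot)\|_\TV\leq CG(cn)+M\eup^{\kappa n/2}|x'-y'| .
\]
Together with Proposition~\ref{couple} this gives $\|P_{2n}(x,\cdot)-P_{2n}(y,\cdot)\|_\TV\leq CG(cn)$ for $w(x,y)\leq\kappa n$. So \eqref{twopoint} holds in total variation, with a smaller $\kappa$, and the upper bounds follow as before. The lower bound carries over because $d$ is dominated by the total variation distance.
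\end{proof}

One might expect that the hypotheses of the accessibility theorem in \cite{DSX} already imply the strong Feller property. They do not.

\begin{proposition}\label{counter}
There is an equation \eqref{spde} satisfying \textup{(\textbf{A1})}--\eqref{A4}, with an infinite L\'evy measure carried by $(0,1)$, such that $P_t(e_1/j,\cdot)\perp P_t(0,\cdot)$ for all $t>0$ and $j\in\nat$.
\end{proposition}

This equation mixes exponentially in $d$ by Theorem~\ref{main}. However, no $P_t$ is strong Feller, and convergence in total variation fails for some initial points. Thus Theorem~\ref{sf} needs a growth condition on $\phi$. We do not know whether the one in a) is the weakest possible.

\begin{proof}
Let $\gamma_k=k$, $F=0$ and $b=0$. Partition $\nat$ into infinite sets $I_0,I_1,\dots$, put $g_0=1$ and $g_j(x)=2+\tanh x_j$ for $j\geq1$, and define
\[
 Q(x)e_k=k^{-1}g_j(x)e_k,\qquad k\in I_j .
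\]
Then (\textbf{A1})--(\textbf{A3}) hold and $\|Q(x)^{-1}\eup^{-tA}\|\leq1/t$.

First let $\nu$ be finite. Suppose that $S$ jumps before time $t$. Let $\sigma$ be the time and $s$ the size of the last jump, and let $x'=X_{\sigma-}$. The coordinates of $x'$ decay exponentially, and
\[
 \langle X_t,e_k\rangle=\eup^{-k(t-\sigma)}\left(x'_k+\sqrt s\,k^{-1}g_j(x')\xi_k\right),\qquad k\in I_j,
\]
where the $\xi_k$ are independent standard normal variables, independent of $(\sigma,s,x')$. Almost surely, $t-\sigma=-\limsup_kk^{-1}\log|\langle X_t,e_k\rangle|$, and the Ces\`aro means of $(k\eup^{k(t-\sigma)}\langle X_t,e_k\rangle)^2$ along $I_j$ converge to $sg_j(x')^2$. These limits determine $s$ and $x'$.

Consequently there is a Borel map $\Phi:H\to H$, independent of $t$ and of the initial point, with $\Phi(X_t)=X_{\sigma-}$ a.s. In the same way $\Phi$ sends $X_{\sigma-}$ to the state just before the preceding jump, if there is one. After a jump the state is a.s.\ outside $\real e_1$, so we may take $\Phi$ to be the identity on $\real e_1$. If $X_0=x\in\real e_1$ and $\sigma_1$ is the first jump time, then the iterates $\Phi^n(X_t)$ are eventually equal to $\eup^{-(\sigma_1\wedge t)}x$. This vanishes only for $x=0$. So the asserted singularity holds for every finite $\nu$.

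We now construct $\nu=\sum_{i\geq1}\delta_{s_i}$ with $0<s_i\leq\eup^{-i}$. For any such measure $\phi(r)\leq C+\log^+r$, and \eqref{A4} holds with $\delta=1$. Suppose that $s_1,\dots,s_n$ are chosen, and let $X^{(n)}$ and $P^{(n)}$ correspond to $\sum_{i\leq n}\delta_{s_i}$. By the first part there are Lipschitz functions $f_{n,j}:H\to[0,1]$, $j\leq n$, with
\[
 P_n^{(n)}f_{n,j}(e_1/j)-P_n^{(n)}f_{n,j}(0)\geq1-1/n .
\]
Realize the noise of $X$ as the sum of the noise of $X^{(n)}$ and an independent remainder. It\^o's isometry and Gronwall's lemma give $\Ee|X_n-X_n^{(n)}|^2\leq C_n\sum_{i>n}s_i$ for every common initial point. We can therefore choose the $s_i$ inductively so small that
\[
 \|P_n(e_1/j,\cdot)-P_n(0,\cdot)\|_\TV\geq1-2/n\qquad\text{for all }j\leq n .
\]
The distance $\|P_t(e_1/j,\cdot)-P_t(0,\cdot)\|_\TV$ is non-increasing in $t$, so it equals $1$ for every $t$.
\end{proof}

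\end{document}
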